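\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{remark}
\newtheorem*{conv}{Convention}
\def\add{\operatorname{\mathsf{add}}}
\def\cm{\mathsf{CM}}
\def\depth{\operatorname{depth}}
\def\Ext{\operatorname{Ext}}
\def\ge{\geqslant}
\def\Hom{\operatorname{Hom}}
\def\id{\operatorname{id}}
\def\Ker{\operatorname{Ker}}
\def\le{\leqslant}
\def\m{\mathfrak{m}}
\def\mod{\operatorname{\mathsf{mod}}}
\def\p{\mathfrak{p}}
\def\pd{\operatorname{pd}}
\def\syz{\Omega}
\def\X{\mathcal{X}}
\def\Y{\mathcal{Y}}
\def\Z{\mathcal{Z}}
\begin{document}
\title[Contravariantly finite resolving subcategories]{An elementary proof of the classification of contravariantly finite resolving subcategories over local rings}
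\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
By a theorem of Mifune and Tanigawa, a henselian local ring has at most three contravariantly finite resolving subcategories: the free modules, the maximal Cohen--Macaulay modules, and all finitely generated modules. We give a simpler proof, which rests on one short exact sequence of modules and does not use the Bass conjecture. One further lemma removes the henselian hypothesis.
\end{abstract}
\maketitle

\section{Introduction}
The resolving subcategories of Auslander--Bridger \cite{AB1969} that are contravariantly finite in the sense of Auslander--Smal{\o} \cite{AS1980} have two classical sources.
Over artin algebras they arise from cotilting modules, by work of Auslander--Reiten \cite{AR1991}.
Over a Cohen--Macaulay local ring with a canonical module, the maximal Cohen--Macaulay modules form one, by work of Auslander--Buchweitz \cite{AB1989}.

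For a commutative noetherian local ring $R$ with residue field $k$, write $\mod R$ for the category of finitely generated modules, and $\add R$ and $\cm(R)$ for its subcategories of free and of maximal Cohen--Macaulay modules.
Takahashi \cite{T2011} proved the theorem below for Gorenstein rings, and Mifune--Tanigawa \cite[Theorem 1.2]{MT} proved it as stated.

\begin{thm}[Mifune--Tanigawa; see Corollary \ref{main}]\label{int_main}
If $R$ is henselian and $\X\subseteq\mod R$ is contravariantly finite and resolving, then one of the following holds: $\X=\add R$; $\X=\mod R$; $R$ is Cohen--Macaulay and $\X=\cm(R)$.
\end{thm}

\noindent
The purpose of this paper is to give a simpler proof of Theorem \ref{int_main}.
As in \cite{MT,T2011}, we start from an exact sequence $0\to Y\to X\to k\to0$ with $X\in\X$ and $\Ext_R^{>0}(\X,Y)=0$.
From there the proof in \cite{MT} has two substantial steps, and we replace both.

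The first step shows that the modules right orthogonal to $\X$ have finite injective dimension, unless $\X=\add R$.
In \cite[Lemma 2.3]{MT}, a diagram chase in an exact sequence of three complexes factors the differentials of one of them, and this produces a chain of surjections of Ext modules which must stabilize.
We observe instead that each $A\in\X$, minimally generated by $b$ elements, gives an exact sequence
\[
0\to\Hom_R(A,Y)\to X^{\oplus b}\to\Hom_R(\syz A,Y)\oplus k^{\oplus b}\to0.
\]
Since $k$ appears as a direct summand, the step reduces to shifting dimensions and counting generators.

The second step shows that $R$ is Cohen--Macaulay.
For this, \cite{MT} invokes the Bass conjecture, a deep result established through the intersection theorem of Peskine--Szpiro \cite{PS1973} and Roberts \cite{Rob1987}.
We obtain it from three terms of a long exact sequence and the Auslander--Buchsbaum formula.
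Our proof therefore needs only textbook homological algebra and the two standard facts on minimal approximations that \cite{MT} also uses.

The henselian hypothesis enters only through the existence of minimal approximations, and a variant of Wakamatsu's lemma lets us drop it.

\begin{thm}[Theorem \ref{general}]\label{int_general}
Theorem \ref{int_main} holds over every commutative noetherian local ring.
\end{thm}

Section 2 contains the whole proof of Theorem \ref{int_main}, followed by an account of what it owes to \cite{MT,T2011}.
Section 3, which is not needed for that proof, treats Theorem \ref{int_general} and resolving subcategories of finite type.

\begin{conv}
The ring $(R,\m,k)$ is commutative, noetherian and local.
Modules are finitely generated, and subcategories are full and closed under isomorphisms.
The zero module has infinite depth and belongs to $\cm(R)$.
\end{conv}

\section{Proof of the main theorem}
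We first fix terminology and list the standard facts to be used.

\begin{dfn}
Let $\X$ be a subcategory of $\mod R$, and let $M$ be a module.
\begin{enumerate}[\rm(1)]
\item
We write $\nu(M)$ for the minimal number of generators of $M$, and $\syz M$ for the kernel of a surjection $R^{\oplus\nu(M)}\to M$.
Put $\syz^0M=M$ and $\syz^{i+1}M=\syz(\syz^iM)$.
\item
We call $\X$ {\em resolving} if $R\in\X$ and $\X$ is closed under extensions, direct summands and kernels of surjections.
It is then closed under $\syz$.
\item
A {\em right $\X$-approximation} of $M$ is a map $f:X\to M$ with $X\in\X$ through which every map from a module in $\X$ to $M$ factors.
It is {\em minimal} if each $g:X\to X$ with $fg=f$ is bijective.
When all modules admit right $\X$-approximations, $\X$ is {\em contravariantly finite}.
\item
The subcategory $\X^\perp$ (resp.\ ${}^\perp\X$) consists of the modules $N$ with $\Ext_R^i(X,N)=0$ (resp.\ $\Ext_R^i(N,X)=0$) for all $X\in\X$ and $i>0$.
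\end{enumerate}
\end{dfn}

\begin{rem}\label{facts}
Let $\X$ be a subcategory of $\mod R$, and let $M,N$ be nonzero modules.
\begin{enumerate}[\rm(1)]
\item
If $R$ is henselian and $\X$ is closed under direct summands, then a module with a right $\X$-approximation has a minimal one \cite[Corollary 2.5]{T2005}.
\item
(Wakamatsu's lemma) If $\X$ is closed under extensions, then the kernel $Y$ of a minimal right $\X$-approximation satisfies $\Ext_R^1(A,Y)=0$ for all $A\in\X$ \cite[Lemma 2.1.1]{Xu}.
\item
For $n\ge0$, a minimal free resolution shows that $\Ext_R^n(M,k)=0$ if and only if $\pd M<n$.
If $\pd M=n$, then $\Ext_R^n(M,N)$ surjects onto $\Ext_R^n(M,k)$ and so is nonzero.
\item
One has $\id N=\sup\{i\mid\Ext_R^i(k,N)\ne0\}$ \cite[Proposition 3.1.14]{BH}.
\item
If a proper ideal $I$ contains an $N$-regular sequence of length $t$, then $\Ext_R^i(R/I,N)=0$ for $i<t$ \cite[Theorem 1.2.5]{BH}.
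\item
(Ischebeck's formula \cite{I1969}; see \cite[Exercise 3.1.24]{BH}) If $n=\id N$ is finite, then
\[
\sup\{i\mid\Ext_R^i(M,N)\ne0\}=\depth R-\depth M.
\]
We recall the usual proof, writing $s(M)$ for the left side.
If $\depth M=0$, then $k$ embeds in $M$, so $\Ext_R^n(M,N)$ surjects onto $\Ext_R^n(k,N)\ne0$ and $s(M)=n$.
If $x\in\m$ is $M$-regular, then $s(M/xM)=s(M)+1$ by the long exact sequence and Nakayama's lemma.
By induction $s(M)=n-\depth M$, and $s(R)=0$ gives $n=\depth R$.
\end{enumerate}
\end{rem}

The key to our proof is the following exact sequence.

\begin{lem}\label{key}
Let $0\to Y\to X\to k\to0$ be exact, and let $A$ be a module with $\Ext_R^1(A,Y)=0$.
Put $b=\nu(A)$.
Then there is an exact sequence
\[
0\to\Hom_R(A,Y)\to X^{\oplus b}\to\Hom_R(\syz A,Y)\oplus k^{\oplus b}\to0.
\]
\end{lem}

\begin{proof}
Write $A=F/\syz A$ with $F=R^{\oplus b}$.
In $\Hom_R(F,X)=X^{\oplus b}$, the submodules $U=\Hom_R(F,Y)$ and $V=\Hom_R(A,X)$ intersect in $H=\Hom_R(A,Y)$.
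Since $\Ext_R^1(A,Y)=0$, the natural maps give isomorphisms
\[
U/H\cong\Hom_R(\syz A,Y),\qquad V/H\cong\Hom_R(A,k)=\Hom_R(F,k)=k^{\oplus b},
\]
where we used $\syz A\subseteq\m F$.
In particular, $V$ maps onto $\Hom_R(F,k)=X^{\oplus b}/U$.
Hence $U+V=X^{\oplus b}$, and so $X^{\oplus b}/H=U/H\oplus V/H$.
\end{proof}

The next statement is the case of \cite[Lemma 2.3]{MT} that we need. It now follows by counting generators.

\begin{prop}\label{dich}
Let $0\to Y\to X\to k\to0$ be exact, and let $A,B$ be modules with $\Ext_R^i(A,Y)=0=\Ext_R^i(X,B)$ for $i\gg0$.
If $\pd A=\infty$, then $\id B<\infty$.
\end{prop}

\begin{proof}
Put $H_i=\Hom_R(\syz^iA,Y)$ and $b_i=\nu(\syz^iA)>0$.
For $i\gg0$, Lemma \ref{key} applies to $\syz^iA$ and gives an exact sequence $0\to H_i\to X^{\oplus b_i}\to H_{i+1}\oplus k^{\oplus b_i}\to0$.
Applying $\Hom_R(-,B)$, we get
\[
\Ext_R^i(H_i,B)\cong\Ext_R^{i+1}(H_{i+1},B)\oplus\Ext_R^{i+1}(k,B)^{\oplus b_i}\qquad(i\gg0).
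\]
So for $i\gg0$ the nonnegative integers $\nu(\Ext_R^i(H_i,B))$ never increase, and they drop whenever $\Ext_R^{i+1}(k,B)\ne0$.
This can happen only finitely often, whence $\id B<\infty$ by Remark \ref{facts}(4).
\end{proof}

We can now classify left orthogonal subcategories over an arbitrary local ring, given a suitable exact sequence for $k$ alone.

\begin{thm}\label{orth}
Let $\Y$ be a subcategory of $\mod R$, and put $\X={}^\perp\Y$.
Suppose that there is an exact sequence $0\to Y\to X\to k\to0$ with $X\in\X$ and $Y\in\Y$.
If $\X$ is neither $\add R$ nor $\mod R$, then $R$ is Cohen--Macaulay and $\X=\cm(R)$.
\end{thm}

\begin{proof}
By assumption, $\X$ contains a nonfree module $A$ and $\Y$ contains a nonzero module.
Hence $\pd A=\infty$ by Remark \ref{facts}(3), and every $B\in\Y$ has finite injective dimension by Proposition \ref{dich}.
With $t=\depth R$, Ischebeck's formula now gives
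\[
\X=\{M\in\mod R\mid\depth M\ge t\}.
\]
Here $t>0$ since $\X\ne\mod R$, and it remains to prove that $\dim R=t$.

Suppose that $\dim R>t$.
Choose an $X$-regular sequence $x_1,\dots,x_t$ in $\m$.
As $\dim R/(x_1,\dots,x_t)>0$, there is a prime ideal $\p\supseteq(x_1,\dots,x_t)$ with $\dim R/\p=1$, and hence with $\depth R/\p=1$.
In the exact sequence
\[
\Ext_R^{t-1}(R/\p,X)\to\Ext_R^{t-1}(R/\p,k)\to\Ext_R^t(R/\p,Y),
\]
the first term vanishes by Remark \ref{facts}(5) and the last by Ischebeck's formula.
So the middle term vanishes, that is, $\pd R/\p<t-1$.
But then the Auslander--Buchsbaum formula gives $\pd R/\p=\depth R-\depth R/\p=t-1$, a contradiction.
\end{proof}

Theorem \ref{int_main} follows at once.

\begin{cor}\label{main}
Suppose that $R$ is henselian, and let $\X\subseteq\mod R$ be a contravariantly finite resolving subcategory other than $\add R$ and $\mod R$.
Then $R$ is Cohen--Macaulay and $\X=\cm(R)$.
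\end{cor}

\begin{proof}
By Remark \ref{facts}(1), each module $M$ has a minimal right $\X$-approximation, which is surjective because $R\in\X$.
This gives an exact sequence $0\to Y_M\to X_M\to M\to0$ with $X_M\in\X$.
By Wakamatsu's lemma, $\Ext_R^i(A,Y_M)\cong\Ext_R^1(\syz^{i-1}A,Y_M)=0$ for $A\in\X$ and $i>0$, so $Y_M\in\X^\perp$.
If $M\in{}^\perp(\X^\perp)$, then the sequence splits and $M\in\X$.
Thus $\X={}^\perp(\X^\perp)$, and Theorem \ref{orth} applies to $\Y=\X^\perp$ and the sequence for $M=k$.
\end{proof}

\begin{rem}
The outline of the proof is that of \cite[Section 3]{T2011} and \cite[Section 2]{MT}: one shows that $\X^\perp$ consists of modules of finite injective dimension, and then identifies $\X={}^\perp(\X^\perp)$ by Ischebeck's formula.
The modules $\Ext_R^i(H_i,B)$, and the idea of exploiting their finite generation, also come from \cite[Lemma 2.3]{MT}, which in turn simplifies the proof of \cite[Theorem 3.4]{T2011}.
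The map found by a diagram chase in \cite{MT} is the first component of the surjection in Lemma \ref{key}.
What we add is the direct sum decomposition in Lemma \ref{key} and the second paragraph of the proof of Theorem \ref{orth}.
That paragraph can do without the Bass conjecture because $Y$, besides having finite injective dimension, has colength one in a module of depth at least $\depth R$.
\end{rem}

\section{Further applications}
Since Theorem \ref{orth} holds over any local ring, we can apply it to the completion $\widehat R$.
Approximations were lifted to $\widehat R$ under additional hypotheses in \cite[Section 4]{CPST}, \cite[Section 6]{T2013} and \cite[Theorem 3.2]{MT}.
The lemma below adapts the usual proof of Wakamatsu's lemma so that closure under extensions is needed only over $R$.
We use freely that completion is faithfully flat and commutes with Hom and Ext.

\begin{lem}\label{compl}
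Let $\X\subseteq\mod R$ be resolving, and put $\Y=\{\widehat A\mid A\in\X\}^\perp\subseteq\mod\widehat R$.
If $f:X\to M$ is a right $\X$-approximation, then there is an exact sequence $0\to Y\to Z\xrightarrow{\varphi}\widehat M\to0$ in $\mod\widehat R$ such that $Y\in\Y$, $Z\in{}^\perp\Y$, and $\varphi$ factors through $\widehat f$.
\end{lem}

\begin{proof}
Let $\Z\subseteq{}^\perp\Y$ consist of the direct summands of the modules $\widehat A$ with $A\in\X$.
Then $\widehat f$ is a right $\Z$-approximation, so by Remark \ref{facts}(1) there is a minimal one $\varphi:Z\to\widehat M$.
It is surjective since $\widehat R\in\Z$.
Choose $u:Z\to\widehat X$ and $v:\widehat X\to Z$ with $\widehat fu=\varphi$ and $\varphi v=\widehat f$, and put $Y=\Ker\varphi$.
As $\X$ is closed under $\syz$, it suffices to show that $\Ext^1_{\widehat R}(\widehat A,Y)=0$ for each $A\in\X$.
Since $\Hom_{\widehat R}(\widehat A,\varphi)$ is surjective, this module is isomorphic to $L=\Ker\Ext^1_{\widehat R}(\widehat A,\varphi)$.

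Let $\xi_1,\dots,\xi_n$ generate $K=\Ker\Ext_R^1(A,f)$, and let $0\to X\xrightarrow{\iota}E\to A^{\oplus n}\to0$ represent $\xi=(\xi_1,\dots,\xi_n)\in\Ext_R^1(A^{\oplus n},X)$.
Then $E\in\X$ and $\iota_*\xi=0$.
As $f_*\xi=0$, the map $f$ extends to $E$, and this extension equals $fh$ for some $h:E\to X$.
So $g=h\iota$ satisfies $fg=f$ and $g_*K=0$.
Now $w=v\widehat gu$ satisfies $\varphi w=\varphi$, and is therefore an automorphism of $Z$.
On the other hand, $u_*L$ lies in $\Ker\Ext^1_{\widehat R}(\widehat A,\widehat f)=\widehat K$, which $\widehat g_*$ kills.
Hence $w_*L=0$, and so $L=0$.
\end{proof}

\begin{thm}\label{general}
Let $R$ be any local ring, and let $\X\subseteq\mod R$ be a contravariantly finite resolving subcategory other than $\add R$ and $\mod R$.
Then $R$ is Cohen--Macaulay and $\X=\cm(R)$.
\end{thm}

\begin{proof}
Keep the notation of Lemma \ref{compl}.
We claim that an $R$-module $M$ lies in $\X$ if and only if $\widehat M\in{}^\perp\Y$.
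The ``only if'' part holds by the definition of $\Y$.
If $\widehat M\in{}^\perp\Y$, then $\varphi$ splits, and hence so does $\widehat f$.
By faithful flatness $\Hom_R(M,f)$ is surjective, so $f$ splits and $M\in\X$.

By Lemma \ref{compl} for $M=k$, Theorem \ref{orth} applies to $\widehat R$ and $\Y$.
Thus ${}^\perp\Y$ is $\add\widehat R$ or $\mod\widehat R$, or else $\widehat R$ is Cohen--Macaulay and ${}^\perp\Y=\cm(\widehat R)$.
Freeness, depth and dimension are unaffected by completion, so the claim finishes the proof.
\end{proof}

The classification of resolving subcategories of finite type \cite[Theorem 3.2]{MT} becomes a special case.

\begin{cor}[Mifune--Tanigawa]
Let $\X\ne\add R$ be a resolving subcategory of $\mod R$ with only finitely many indecomposable modules up to isomorphism.
Then $R$ is Cohen--Macaulay and $\X=\cm(R)$.
\end{cor}

\begin{proof}
Let $G$ be the direct sum of these indecomposable modules.
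For any $M$, generators of $\Hom_R(G,M)$ define a right $\X$-approximation $G^{\oplus n}\to M$.
By Theorem \ref{general}, only the case $\X=\mod R$ remains.
In that case two of the indecomposable modules $R/\m^i$ $(i>0)$ are isomorphic, so $\m$ is nilpotent by Nakayama's lemma.
Then $R$ is artinian and $\mod R=\cm(R)$.
\end{proof}

\end{document}
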